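\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{Mediated Disclosure in Every Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask what a mediator can achieve in \emph{every} equilibrium of a communication game with hard evidence, without transfers and without commitment by the receiver. For generic payoffs, and evidence that can be combined, the answer is all or nothing. Suppose the sender's preferences are type-independent. If silence is an equilibrium of direct disclosure, it survives under every mediator. If not, then for each mediation outcome that treats types with the same evidence alike, there is a finite mediator all of whose sequential equilibria approximate it. When each type can prove his identity, the Bayesian persuasion payoff can therefore be guaranteed as soon as one type gains from being recognized. With general preferences, any number of senders, and evidence that can lead the receiver to three different actions, a mediator that can guarantee her any gain from communication can guarantee every mediation outcome. One certificate, held by one type, can suffice to select any communication equilibrium of a cheap-talk game.
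\end{abstract}

\section{Introduction}

The classical theory of disclosure makes a prediction about every equilibrium: information unravels.\footnote{See \citet{grossman1981}, \citet{milgrom1981}, \citet{milgromroberts1986}, and \citet{seidmannwinter1997}.} The theory of mediation describes what can happen in some equilibrium. \citet{whitmeyerzhang2026} bring a mediator into the disclosure game. They show that, if each type can prove his identity and the sender's preferences are type-independent, every obedient outcome arises in some equilibrium under some mediator. This includes the outcome of Bayesian persuasion.

Their mediator, however, can undo unraveling. A prosecutor knows whether a defendant is guilty and can prove either fact. The prior probability of guilt is $0.3$, and the judge is willing to convict at beliefs of at least one half. Under direct disclosure, every equilibrium convicts with probability at least $0.3$. The optimal mediator recommends conviction after proof of guilt, with probability $3/7$ after proof of innocence, and never after silence. In one equilibrium this convicts with probability $0.6$. In another, the prosecutor is always silent, the judge attributes a recommendation to convict to proof of innocence, and nobody is convicted. So does evidence let a mediator deliver the commitment payoff, or only make it possible?

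We say that an outcome can be \emph{guaranteed} if, for any tolerance, there is a finite mediator all of whose sequential equilibria are that close to it. Theorem~\ref{thm:independent} identifies these outcomes when the sender's preferences are type-independent. Everything depends on whether some message is \emph{convincing}, meaning that, however the receiver interprets it, she responds with an action the sender prefers to her uninformed choice. If no message is convincing, every mediator has an uninformative equilibrium. If one is, the only cost of insisting on all equilibria is that types with the same evidence must be treated alike. When each type can prove his identity, the best payoff the sender can be guaranteed is thus either his no-information payoff or his full persuasion value, and it is the latter whenever one type gains from being recognized (Corollary~\ref{cor:complete}).

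With type-dependent preferences, even that cost disappears. Suppose payoffs are generic and evidence can lead the receiver to at least three actions. Theorem~\ref{thm:general} shows that if some mediator gives the receiver a strict gain from communication in every equilibrium, then \emph{every} mediation outcome can be guaranteed. Very little evidence is needed. A single certificate, held by an arbitrarily rare type, can let a mediator select any communication equilibrium of a cheap-talk game (Corollary~\ref{cor:one}). Genericity matters: the result fails when the players' interests coincide exactly (Proposition~\ref{prop:common}). Theorem~\ref{thm:several} extends the result to any number of senders with interdependent preferences.

The obstacle is that the mediator controls nothing but information. What a signal is worth to the sender depends on the receiver's belief, which depends on the very reports the mediator is trying to discipline. Our construction puts this dependence to use. The receiver's responses to certain rare signals reveal the sender's \emph{strategy}. By letting him bet on those responses, the mediator learns where that strategy first departs from the truth, and fines him there.

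The results have limits. Implementation is approximate, and the mediators are large and tailored to the primitives. The argument uses equilibrium, and not only iterated dominance. We also assume that the sender can present all his evidence at once and can attach unverifiable reports to it.

\subsection{Related work}

One literature studies the outcomes that mediation makes possible.\footnote{\citet{myerson1982} and \citet{forges1986} develop the revelation principle for mediated communication, and \citet{forgeskoessler2005} extend it to evidence. \citet{salamanca2021} and \citet{corraodai2026} study the sender's best mediated payoff. \citet{titovazhang2025} and \citet{arielistewart2025} ask when disclosure without a mediator has an equilibrium attaining the commitment payoff.} The closest paper is \citet{whitmeyerzhang2026}, whose model we build on and whose sufficiency result we strengthen from one equilibrium to all. Work on design under adversarial equilibrium selection gives the designer instruments that ours lacks.\footnote{The designer conditions directly on the state in \citet{mathevetperegotaneva2020} and \citet{morrisoyamatakahashi2024}, and chooses a test and fees in \citet{alietal2022}. In \citet{iakovlev2026}, the receiver partially commits and the pooling equilibrium is set aside.}

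The other literature is implementation theory. We take two ideas from \citet{abreumatsushima1992a,abreumatsushima1992b}: elicit types through a lottery used with small probability, and split the main decision into many rounds with a fine for the earliest lie. Their designer commits to outcomes, as does the designer in work on full implementation with evidence.\footnote{See \citet{benporathlipman2012}, \citet{kartiktercieux2012}, \citet{banerjeechensun2024}, and \citet{banerjeechen2022}.} \citet{baligacorchonsjostrom1997} remove that commitment. Their agents share the same information and speak directly to the planner, and their results are stated under restrictions on her off-path beliefs. Our theorems are a counterpart of the Abreu--Matsushima theorem for a decision maker who always best responds. They use no refinement beyond sequential equilibrium and apply with a single sender.

\section{Model}\label{sec:model}

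A sender (he) knows his type $\theta$, which lies in a finite set $\Theta$ and has full-support prior $\mu$. A receiver (she) has a finite action set $A$. Her payoff is $u(a,\theta)$ and his is $v(a,\theta)$. We extend both linearly to lotteries and beliefs.

Type $\theta$ holds a subset $M(\theta)$ of a finite set $M$ of messages. The set of types holding $m$ is $E_m\ne\varnothing$, and every type holds the message $m_0$, which stands for silence. Evidence is \emph{normal}: each type $\theta$ holds a message $m_\theta$ such that anyone who holds $m_\theta$ holds all of $M(\theta)$.\footnote{This is the standard condition of \citet{lipmanseppi1995} and \citet{bullwatson2007}. It holds whenever pieces of evidence can be presented together.} Types with the same set $M(\theta)$ form an \emph{evidence class}, and we use the same $m_\theta$ for all of them. There is \emph{complete provability} if each type holds a message that no other type holds. Such evidence is automatically normal.

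A \emph{mediator} consists of a finite set $R$ of unverifiable reports, a finite set $Y$ of signals, and a publicly known map $g\colon M\times R\to\Delta(Y)$.\footnote{Reports are allowed in \citet{forgeskoessler2005}. In the model of \citet{whitmeyerzhang2026}, they amount to giving each message several labels. We discard signals that no input generates.} The sender submits an \emph{input}, consisting of a message he holds and a report. The mediator draws a signal using $g$. The receiver sees only the signal, and acts. \emph{Direct disclosure} is the mediator that forwards the message. An \emph{equilibrium} is a sequential equilibrium \citep{krepswilson1982}, in pure or mixed strategies. One always exists.

An \emph{outcome} $q\colon\Theta\to\Delta(A)$ records the distribution of the action at each type. It is a \emph{mediation outcome} if it arises in some equilibrium under some mediator. Every mediation outcome is \emph{obedient}:
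\[
\sum_{\theta}\mu(\theta)q(a\mid\theta)\,[u(a,\theta)-u(b,\theta)]\ge0\qquad\text{for all }a,b\in A.
\]
An outcome $q$ \emph{can be guaranteed} if, for every $\varepsilon>0$, there is a mediator under which every equilibrium outcome $q'$ is \emph{within $\varepsilon$} of $q$, that is, $|q'(a\mid\theta)-q(a\mid\theta)|\le\varepsilon$ for all $a$ and $\theta$.

Let $V^{\mathrm{BP}}$ be the sender's highest \textit{ex ante} payoff over obedient outcomes, which is his value in \citet{kamenicagentzkow2011}. Let $V^{\mathrm{MD}}$ be the supremum of his payoff over mediation outcomes. Let $V^{\mathrm G}$ be the supremum, over mediators, of his \emph{lowest} equilibrium payoff. Then $V^{\mathrm G}\le V^{\mathrm{MD}}\le V^{\mathrm{BP}}$.

We call the game \emph{regular} if the following conditions hold.
\begin{enumerate}[label=\textup{(G\arabic*)},nosep]
\item\label{G1} For distinct actions $a,b$, we have $u(a,\mu)\ne u(b,\mu)$, and at every type $u(a,\theta)\ne u(b,\theta)$ and $v(a,\theta)\ne v(b,\theta)$.
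\item\label{G2} Every action that is optimal for the receiver at some belief is uniquely optimal at some belief.
\end{enumerate}
They fail only on a closed set of payoffs of measure zero.\footnote{Action $a$ violates \ref{G2} only if $\max_p\min_{b\ne a}[u(a,p)-u(b,p)]=0$. This quantity moves one for one with a constant added to $u(a,\cdot)$.} Write $A^*$ for the set of actions that are optimal at some belief, $a_0$ for the optimal action at the prior, and $a_\theta$ for the optimal action when the type is known to be $\theta$.

A message $m$ is \emph{convincing} if every action that is optimal at some belief supported on $E_m$ is strictly preferred to $a_0$ by every type in $E_m$. Finally, an outcome is \emph{measurable} if it is constant on each evidence class, and a belief $p$ is \emph{coarse} if $p(\theta)/\mu(\theta)$ is constant on each evidence class. Coarse beliefs are those the receiver can reach by learning only about the sender's evidence.

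\section{Evidence and the guarantees from mediation}\label{sec:one}

Which outcomes can be guaranteed? We begin with a sender whose preferences do not depend on his type and then remove that restriction. Proofs are in the appendix.

\subsection{Type-independent sender preferences}

Let $v(a,\theta)=v(a)$. The \emph{merged game} is the game whose types are the evidence classes, with the induced prior and with $u$ replaced by its conditional expectation given the class.

\begin{theorem}\label{thm:independent}
Suppose the merged game is regular.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If no message is convincing, every mediator has an equilibrium in which the receiver chooses $a_0$ at every type. No other outcome can be guaranteed.
\item If some message is convincing, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item The outcome $q$ can be guaranteed.
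\item The outcome $q$ is a measurable mediation outcome.
\item The outcome $q$ is measurable and obedient, and $v(q(\theta))\ge v(q(\theta'))$ whenever $M(\theta')\subseteq M(\theta)$.
\end{enumerate}
\end{enumerate}
Case \textup{(i)} obtains exactly when always choosing $a_0$ is an equilibrium outcome of direct disclosure.
\end{theorem}

Thus, a mediator cannot eliminate silence unless direct disclosure already does. But once silence is eliminated, the mediator can eliminate everything else it does not want. Measurability is unavoidable, because types with the same evidence and preferences can always behave alike. If all types have different evidence, the theorem says that $V^{\mathrm G}=v(a_0)$ in the first case and $V^{\mathrm G}=V^{\mathrm{MD}}$ in the second.

\begin{corollary}\label{cor:complete}
Suppose the game is regular and there is complete provability. If $v(a_\theta)>v(a_0)$ for some type $\theta$, every obedient outcome can be guaranteed, and $V^{\mathrm G}=V^{\mathrm{BP}}$. Otherwise, $V^{\mathrm G}=v(a_0)$.
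\end{corollary}

The condition is much weaker than unraveling. It asks only that the first step of the unraveling argument go through. In the example of the introduction it holds, so the prosecutor can be guaranteed a conviction rate arbitrarily close to $0.6$.

The construction behind part (ii) has three stages. First, the mediator creates a currency. It occasionally passes on the convincing message, and from this it derives rare signals whose effect on the receiver is the same in every equilibrium. Replacing one such signal by another works like a small payment. The payments must be much rarer than the signals in which they are made, or they would change those signals' meaning. A small reward for evidence then leads each type to submit all that he has.

This does not settle matters. A type can still ask to be treated as if he had less evidence, and if the receiver expects such requests, they can be worth far more than any small payment. In the second stage, the mediator therefore asks for $K$ requests, one per round, and acts on one at random. Each round has its own signals. A lie in one round gains at most $1/K$, so it would be enough to impose a fine of $1/K$ on lies in the first round in which \emph{any} type lies with positive probability. But that round is a feature of the equilibrium strategy, and the mediator sees only one input.

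The third stage elicits this round. Consider a signal whose belief lies on the boundary between two actions. A little extra probability from one type tips the receiver's response. The mediator feeds lies into $\log_2K$ such signals so that her responses spell the index of the first round with a lie, and it asks the sender to bet on each digit. His bets name the round to be audited. The difficulty is that bets are paid in the signal being bet on. They must be larger than the fine, while the lies they detect must enter with much smaller weight, so the bets threaten to drown out the lies. We arrange the bets of two types so that their effects cancel at one boundary but not at a second. This turns an arbitrarily weak disturbance into a response that can bear a large bet. If the merged game has only one boundary, a short direct argument takes the place of the last two stages.

\subsection{General sender preferences}

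Now let $v$ depend on the type. For distinct actions $a,b$, define
\[
\rho^{ab}(\theta)\coloneqq\frac{u(b,\theta)-u(a,\theta)}{v(b,\theta)-v(a,\theta)}.
\]
A regular game is \emph{generic} if it also satisfies the following conditions.
\begin{enumerate}[label=\textup{(G\arabic*)},nosep,start=3]
\item\label{G3} For any three distinct actions, no two types have the same preferences over lotteries on those actions.
\item\label{G4} If $\{a,b\}\ne\{a',b'\}$, the vectors $\rho^{ab}$ and $\rho^{a'b'}$ are not proportional.
\end{enumerate}
With at least two types, each failure requires a nonzero polynomial in the payoffs to vanish. So these conditions, too, exclude only a closed set of measure zero.

An outcome $q$ is \emph{admissible} if it is obedient and there is a lottery $\ell\in\Delta(A^*)$ such that, for every type $\theta$,
\[
v(q(\theta),\theta)\ge v(\ell,\theta)\quad\text{and}\quad v(q(\theta),\theta)\ge v(q(\theta'),\theta)\ \text{ whenever }M(\theta')\subseteq M(\theta).
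\]
These linear inequalities say that no type gains by staying silent or by imitating another. Every mediation outcome satisfies them. We say that \emph{communication can be forced} if, under some mediator, every equilibrium gives the receiver strictly more than $u(a_0,\mu)$.

\begin{theorem}\label{thm:general}
Suppose the game is generic and at least three actions are uniquely optimal at coarse beliefs. If communication can be forced, then an outcome can be guaranteed if and only if it is admissible. In particular, every mediation outcome can be guaranteed, and $V^{\mathrm G}=V^{\mathrm{MD}}$.

Communication can be forced whenever some message is convincing. If all types rank the actions in the same order, the converse also holds.
\end{theorem}

Either every mediator has an equilibrium in which the receiver gains nothing from communication, or the whole set described by the revelation principle is available in every equilibrium. Measurability has disappeared. Once evidence has been elicited, the mediator has signals that reliably induce three different actions, and lotteries over these actions separate the types within each class. Evidence is needed only to start the process.

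\begin{corollary}\label{cor:one}
Suppose the game is generic and the only message other than $m_0$ is held by a single type $\theta^*$, who strictly prefers $a_{\theta^*}$ to $a_0$. Suppose at least three actions are uniquely optimal at beliefs on the segment between certainty of $\theta^*$ and $\mu(\cdot\mid\theta\ne\theta^*)$. Then every mediation outcome of the game without evidence can be guaranteed.
\end{corollary}

No lower bound on $\mu(\theta^*)$ is required. Without the certificate, every mediator has a babbling equilibrium. With it, the mediator can choose among all communication equilibria, including those that involve extensive communication by the types who can prove nothing.

Condition \ref{G4} is what allows bets to cancel at one boundary and not at another. It has no counterpart when the designer commits to actions, and it cannot be dropped.

\begin{proposition}\label{prop:common}
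There is a game with $v=u$ that has a convincing message and satisfies all the hypotheses of Theorem~\ref{thm:general} except \textup{\ref{G4}}, in which some mediation outcome cannot be guaranteed.
\end{proposition}

Under common interest, the best joint use of any mediator is an equilibrium. If the players can do better than the target outcome by permuting the meanings of inputs and signals, no design can stop them. Theorem~\ref{thm:general} shows that an arbitrarily small generic conflict of interest removes this obstruction.

\section{Several senders}\label{sec:several}

Let there be $n\ge1$ senders. Sender $i$ observes $\theta_i\in\Theta_i$, has normal evidence $M_i(\theta_i)\subseteq M_i$ that includes silence, and has payoff $v_i(a,\theta)$. The prior $\mu$ has full support on the finite set $\Theta=\prod_i\Theta_i$. The senders submit their inputs simultaneously, and the signal may depend on all of them. Outcomes, guarantees, and forcing communication are defined as before. An evidence class is now a set of type profiles with the same profile of evidence sets.

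An \emph{agent} $j=(i,\theta_i)$ is a type of a sender, and $J$ is the set of agents. Let $u_j(a)$ and $v_j(a)$ be the expectations of $u(a,\theta)$ and $v_i(a,\theta)$ given $\theta_i$. We read \ref{G1}, \ref{G3}, and \ref{G4} with $u_j$ and $v_j$ in place of $u(\cdot,\theta)$ and $v(\cdot,\theta)$. Condition \ref{G3} compares types of the same sender, and the vectors in \ref{G4} are indexed by $J$. A message of sender $i$ is convincing if it is convincing in the one-sender game with type set $\Theta_i$ and payoffs $u_j,v_j$.

A \emph{claim} of sender $i$ is either a type $t_i\in\Theta_i$ or the blank claim $0$, for which we set $M_i(0)=\varnothing$. Type $\theta_i$ \emph{can make} claim $t_i$ if $M_i(t_i)\subseteq M_i(\theta_i)$. An outcome $q$ is admissible if it is obedient and extends to a map $\phi$ from profiles of claims to $\Delta(A^*)$ under which the truthful claim is optimal for each agent, among those he can make, when the other senders are truthful. For $n=1$, this is the earlier definition.

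\begin{theorem}\label{thm:several}
Suppose the game with $n$ senders is generic and at least three actions are uniquely optimal at coarse beliefs. If communication can be forced, as it can whenever some sender has a convincing message, then an outcome can be guaranteed if and only if it is admissible. In particular, every mediation outcome can be guaranteed.
\end{theorem}

Only one sender needs to hold any evidence. The currency created from his message is paid to all the others. The senders' types may be correlated or independent, and nobody needs to be able to check anybody else's report.

\begin{thebibliography}{99}\small

\bibitem[Abreu and Matsushima(1992a)]{abreumatsushima1992a} Abreu, D., and H. Matsushima (1992a). Virtual implementation in iteratively undominated strategies: Complete information. \emph{Econometrica} 60, 993--1008.

\bibitem[Abreu and Matsushima(1992b)]{abreumatsushima1992b} Abreu, D., and H. Matsushima (1992b). Virtual implementation in iteratively undominated strategies: Incomplete information. Working paper.

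\bibitem[Ali et~al.(2022)]{alietal2022} Ali, S. N., N. Haghpanah, X. Lin, and R. Siegel (2022). How to sell hard information. \emph{Quarterly Journal of Economics} 137, 619--678.

\bibitem[Arieli and Stewart(2025)]{arielistewart2025} Arieli, I., and C. Stewart (2025). Bayesian persuasion without commitment. arXiv:2511.18662.

\bibitem[Baliga et~al.(1997)]{baligacorchonsjostrom1997} Baliga, S., L. C. Corch\'on, and T. Sj\"ostr\"om (1997). The theory of implementation when the planner is a player. \emph{Journal of Economic Theory} 77, 15--33.

\bibitem[Banerjee and Chen(2022)]{banerjeechen2022} Banerjee, S., and Y.-C. Chen (2022). Implementation with uncertain evidence. arXiv:2209.10741.

\bibitem[Banerjee et~al.(2024)]{banerjeechensun2024} Banerjee, S., Y.-C. Chen, and Y. Sun (2024). Direct implementation with evidence. \emph{Theoretical Economics} 19. arXiv:2105.12298.

\bibitem[Ben-Porath and Lipman(2012)]{benporathlipman2012} Ben-Porath, E., and B. L. Lipman (2012). Implementation with partial provability. \emph{Journal of Economic Theory} 147, 1689--1724.

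\bibitem[Bull and Watson(2007)]{bullwatson2007} Bull, J., and J. Watson (2007). Hard evidence and mechanism design. \emph{Games and Economic Behavior} 58, 75--93.

\bibitem[Corrao and Dai(2026)]{corraodai2026} Corrao, R., and Y. Dai (2026). The bounds of mediated communication. arXiv:2303.06244.

\bibitem[Forges(1986)]{forges1986} Forges, F. (1986). An approach to communication equilibria. \emph{Econometrica} 54, 1375--1385.

\bibitem[Forges and Koessler(2005)]{forgeskoessler2005} Forges, F., and F. Koessler (2005). Communication equilibria with partially verifiable types. \emph{Journal of Mathematical Economics} 41, 793--811.

\bibitem[Grossman(1981)]{grossman1981} Grossman, S. J. (1981). The informational role of warranties and private disclosure about product quality. \emph{Journal of Law and Economics} 24, 461--483.

\bibitem[Iakovlev(2026)]{iakovlev2026} Iakovlev, A. (2026). Adversarial elicitation. arXiv:2602.13645.

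\bibitem[Kamenica and Gentzkow(2011)]{kamenicagentzkow2011} Kamenica, E., and M. Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101, 2590--2615.

\bibitem[Kartik and Tercieux(2012)]{kartiktercieux2012} Kartik, N., and O. Tercieux (2012). Implementation with evidence. \emph{Theoretical Economics} 7, 323--355.

\bibitem[Kreps and Wilson(1982)]{krepswilson1982} Kreps, D. M., and R. Wilson (1982). Sequential equilibria. \emph{Econometrica} 50, 863--894.

\bibitem[Lipman and Seppi(1995)]{lipmanseppi1995} Lipman, B. L., and D. J. Seppi (1995). Robust inference in communication games with partial provability. \emph{Journal of Economic Theory} 66, 370--405.

\bibitem[Mathevet et~al.(2020)]{mathevetperegotaneva2020} Mathevet, L., J. Perego, and I. Taneva (2020). On information design in games. \emph{Journal of Political Economy} 128, 1370--1404.

\bibitem[Milgrom(1981)]{milgrom1981} Milgrom, P. R. (1981). Good news and bad news: Representation theorems and applications. \emph{Bell Journal of Economics} 12, 380--391.

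\bibitem[Milgrom and Roberts(1986)]{milgromroberts1986} Milgrom, P., and J. Roberts (1986). Relying on the information of interested parties. \emph{RAND Journal of Economics} 17, 18--32.

\bibitem[Morris et~al.(2024)]{morrisoyamatakahashi2024} Morris, S., D. Oyama, and S. Takahashi (2024). Implementation via information design in binary-action supermodular games. \emph{Econometrica} 92, 775--813.

\bibitem[Myerson(1982)]{myerson1982} Myerson, R. B. (1982). Optimal coordination mechanisms in generalized principal--agent problems. \emph{Journal of Mathematical Economics} 10, 67--81.

\bibitem[Salamanca(2021)]{salamanca2021} Salamanca, A. (2021). The value of mediated communication. \emph{Journal of Economic Theory} 192, 105191.

\bibitem[Seidmann and Winter(1997)]{seidmannwinter1997} Seidmann, D. J., and E. Winter (1997). Strategic information transmission with verifiable messages. \emph{Econometrica} 65, 163--169.

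\bibitem[Titova and Zhang(2025)]{titovazhang2025} Titova, M., and K. Zhang (2025). Persuasion with verifiable information. \emph{Journal of Economic Theory}, 106102.

\bibitem[Whitmeyer and Zhang(2026)]{whitmeyerzhang2026} Whitmeyer, M., and K. Zhang (2026). Mediated disclosure. arXiv:2610.36490.

\end{thebibliography}

\appendix
\section{Proofs}

We work with $n$ senders unless we say otherwise, and rescale each $v_i$ to take values in $[0,1]$. An agent's payoff is his expected payoff given his type. For $j=(i,\theta_i)$, let $\Theta_j$ be the set of profiles in which sender $i$ has type $\theta_i$.

Write $u_a$ for the vector $(u(a,\theta))_{\theta\in\Theta}$. Given the senders' strategies, the \emph{mass} of a signal $y$ is the vector $z_y$ with $z_y(\theta)=\mu(\theta)\Pr(y\mid\theta)$. If $z_y\ne0$, the receiver's choice after $y$ maximizes $u_a\cdot z_y$. An action is \emph{strict at} $z$ if it is the unique maximizer of $u_a\cdot z$. Strictness survives rescaling and small perturbations of $z$. Under \ref{G2}, each $c\in A^*$ is strict at some strictly positive vector $p_c$. Any probability that a construction leaves unassigned goes to a separate \emph{idle} signal.

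A \emph{device} gives each sender a finite nonempty set of options for each claim, and maps the profile of claims and options to a distribution over finitely many signals. An \emph{equilibrium of the device} is a Nash equilibrium of the game in which claims are required to be truthful, the senders choose options, and the receiver acts on the signal. The device is \emph{$\kappa$-nested} if, whenever $\theta_i$ can make claim $t_i$, each option for $t_i$ has a \emph{substitute} among the options for $\theta_i$. This means that switching to the claim $\theta_i$ and the substitute changes the signal distribution by at most $\kappa$ in total variation, whatever the other senders do.

The proofs have two main parts. Lemma~\ref{lem:identify} shows that a mediator can approximately reproduce any sufficiently nested device. Lemma~\ref{lem:select} constructs a nested device with no unwanted equilibria.

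\subsection{Proof of Theorems \ref{thm:general} and \ref{thm:several}}

We begin with the role of convincing messages.

\begin{lemma}\label{lem:convincing}
Suppose $a_0$ is strict at $\mu$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If some message is convincing, communication can be forced.
\item If $n=1$, all types have the same strict ranking of actions, and no message is convincing, then every mediator has an equilibrium in which $a_0$ is chosen at every type.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $m$ be convincing for sender $i$. Send $y^*$ with probability $\delta$ if he submits $m$, and send $y_0$ in all other cases. For small $\delta$, action $a_0$ is strict after $y_0$ whatever the strategies. A consistent belief after $y^*$ has the form $p(\theta_i)\mu(\theta_{-i}\mid\theta_i)$, with $p$ supported on $E_m$. Every action optimal at such a belief is strictly preferred to $a_0$ by every type in $E_m$. So these types submit $m$, the signal $y^*$ occurs with positive probability, and $a_0$ is not optimal after it.

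(b) For each $m$, choose a belief $p_m$ on $E_m$ and an action $a_m$, optimal at $p_m$, that is ranked no higher than $a_0$. Number the mediator's inputs $0,1,2,\ldots$, so that input $0$ contains $m_0$, and let $m(k)$ be the message in input $k$. Let all types submit input $0$. In the approximating strategies, each $\theta\in E_{m(k)}$ submits input $k\ge1$ with probability $\delta^k[p_{m(k)}(\theta)/\mu(\theta)+\delta]$. For a signal $y$, let $k$ be the first input that can generate it. As $\delta\to0$, the belief after $y$ tends to $\mu$ if $k=0$ and to $p_{m(k)}$ otherwise. Let the receiver choose $a_0$ and $a_{m(k)}$, respectively. No signal leads to an action ranked above $a_0$, so no deviation is profitable.
\end{proof}

\begin{lemma}\label{lem:identify}
Suppose communication can be forced, the numbers $u(a,\mu)$ are distinct, and no agent is indifferent between two actions. For every $\varepsilon>0$ there is $\kappa>0$ with the following property. For each $\kappa$-nested device that depends on claims only through their evidence sets, there is a mediator each of whose equilibrium outcomes is within $\varepsilon$ of an equilibrium outcome of the device.

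If, in addition, \textup{\ref{G3}} holds and at least three actions are strict at coarse beliefs, the conclusion holds for all $\kappa$-nested devices.
\end{lemma}

\begin{proof}
We prove the second statement and note the change needed for the first at the end.

\emph{Step 1: preparations.} Let $g^0$, with signal set $Y^0$, force communication. A \emph{$\gamma$-equilibrium} of $g^0$ is a consistent assessment in which the receiver is sequentially rational and no agent can gain more than $\gamma$. There is $\gamma>0$ such that, in every $\gamma$-equilibrium, the mass of some signal lies in
\[
Z\coloneqq\Big\{z\colon 0\le z\le\mu,\ \max_a\,(u_a-u_{a_0})\cdot z\ge\gamma\Big\}.
\]
Otherwise, let $\gamma\to0$. The set of consistent assessments is compact, so we would obtain an equilibrium in which $a_0$ is optimal after every signal that occurs, contrary to the choice of $g^0$.

Put $z^\lambda=\lambda z+(1-\lambda)\mu$. There is $\lambda_0\in(0,1)$ such that $a_0$ is not optimal at $z^\lambda$ for any $z\in Z$ and $\lambda\in[\lambda_0,1]$. Let $\Lambda$ consist of $0$ and $|A|^2$ distinct points of $[\lambda_0,1]$. For distinct $a,b$, the affine function $\lambda\mapsto(u_a-u_b)\cdot z^\lambda$ is nonzero at $0$, so it vanishes at most once. Hence, for each $z\in Z$, an action other than $a_0$ is strict at $z^\lambda$ for some $\lambda\in\Lambda$. As $Z$ is compact, there is $\xi>0$, independent of $z$, such that this $\lambda$ can be chosen with the action strict throughout the $\ell_1$-ball of radius $\xi$ around $z^\lambda$. Reduce $\xi$ so that $a_0$ is strict throughout the ball of radius $\xi$ around $\mu$. Let $W=Y^0\times\Lambda$.

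Let $A_1$ be the set of actions that are strict at coarse beliefs. For $a\in A_1$, choose $f_a\colon\Theta\to[0,1]$, constant on evidence classes, such that $a$ is strict at $(\mu(\theta)f_a(\theta))_\theta$. Set $f_a=0$ at profiles containing a blank claim. Let $\hat v_j$ be the restriction of $v_j$ to $A_1$, shifted to have sum zero and scaled to have Euclidean norm one. Define the lottery $\ell_j(a)=(1+\hat v_j(a))/|A_1|$ on $A_1$, and use the uniform lottery for blank claims. By \ref{G3}, different types of a sender have different vectors $\hat v_j$. By the Cauchy--Schwarz inequality, each agent therefore strictly prefers his own lottery to that of any other type of the same sender.

\emph{Step 2: the mediator.} Each sender submits a message and reports four things: a claim $t_i\ne0$, an input for $g^0$, a \emph{favorite} element of $W$, and an option of the device. The submission is valid if the message is $m_{t_i}$, the $g^0$-input uses a message in $M_i(t_i)$, and the option belongs to the claim $t_i$. An invalid submission is treated as the blank claim, together with a fixed silent $g^0$-input, a fixed favorite, and a fixed option for that claim. Thus, an agent can bring about exactly the claims he can make and exactly the $g^0$-inputs he would have under $g^0$.

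With probability $\varepsilon_k$, the mediator runs routine $k$ below. With the remaining probability, it runs the device.
\begin{enumerate}[nosep]
\item Run $g^0$ on the reported inputs and send its signal.
\item Draw $(y,\lambda)\in W$ uniformly. Send the signal $(y,\lambda)$ with probability $\lambda g^0(y\mid\text{reported inputs})+1-\lambda$.
\item Draw a sender $i$ uniformly. With probability $|M_i(t_i)|/|M_i|$, send his favorite. Otherwise, send a uniformly drawn element of $W$.
\item Draw $a\in A_1$ uniformly. Send a signal $s_a$ with probability $f_a(t)$.
\item Draw a sender $i$ uniformly, draw $a$ from $\ell_{(i,t_i)}$, and send $s_a$.
\end{enumerate}
The sets $Y^0$, $W$, $\{s_a\}$, the device's signals, and the idle signal are disjoint. We take $\varepsilon\le1$, set $\varepsilon_1=\varepsilon/2$, and choose $\varepsilon_2,\ldots,\varepsilon_5,\kappa$ in that order. Each is small enough, given its predecessors, that $\sum_k\varepsilon_k\le\varepsilon$ and the inequalities below hold. None of these inequalities involves the device.

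\emph{Step 3: equilibria.} Fix an equilibrium. An agent can switch to the truthful claim, a substitute option, and any $g^0$-input available to him. Outside routine 1, this costs at most $\varepsilon_2+\cdots+\varepsilon_5+\kappa$, which we take to be below $\gamma\varepsilon_1$. Completely mixed strategies induce completely mixed $g^0$-inputs, and signals in $Y^0$ come only from routine 1. So the reported inputs, together with the receiver's beliefs and responses on $Y^0$, form a $\gamma$-equilibrium of $g^0$. Let $z_y$ denote its masses.

Routine 2 gives $(y,\lambda)$ the mass $(\varepsilon_2/|W|)z_y^\lambda$, and routine 3 adds at most $\varepsilon_3$ in $\ell_1$-norm. Take $\varepsilon_3<\xi\varepsilon_2/|W|$. Then, by Step 1, some signal in $W$ induces $a_0$ for sure and another induces some other action for sure. Let $c_0>0$ be the smallest payoff difference between two actions for any agent. Each agent values his best signal in $W$ at least $c_0/|W|$ above the average signal in $W$.

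Suppose an agent makes a claim with $M_i(t_i)\subsetneq M_i(\theta_i)$. Let him switch to the truthful claim, his best favorite, and a substitute option, keeping his $g^0$-input. Routines 1 and 2 are unaffected. He gains at least $\varepsilon_3c_0/(n|W||M_i|)$ in routine 3 and loses at most $\varepsilon_4+\varepsilon_5+\kappa$ elsewhere. We take the loss to be smaller than the gain. Hence, every claim made in equilibrium has the correct evidence set.

Routine 4 then gives $s_a$ the mass $(\varepsilon_4/|A_1|)(\mu(\theta)f_a(\theta))_\theta$. For small $\varepsilon_5$, the signal $s_a$ therefore induces $a$. An agent who claims another type with the same evidence can switch to the truthful claim and a substitute option without affecting routines 1--4. He gains at least a fixed positive multiple of $\varepsilon_5$ in routine 5 and loses at most $\kappa$. For small $\kappa$, all claims are thus truthful.

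Options matter only when the device is run, and its signals arise in no other way. So the options chosen and the receiver's responses to these signals form an equilibrium of the device. The device is run with probability at least $1-\varepsilon$, which proves the second statement. For the first, omit $A_1$ and routines 4 and 5. Claims still have the correct evidence sets, and the device uses nothing more.
\end{proof}

Call a pair of actions \emph{adjacent} if they are exactly the optimal actions at some strictly positive vector.

\begin{lemma}\label{lem:adjacent}
If \textup{\ref{G1}} and \textup{\ref{G2}} hold and $|A^*|\ge3$, there are adjacent pairs $\{a,b\}$ and $\{a',b'\}$ such that $u_b-u_a$ and $u_{b'}-u_{a'}$ are not proportional.
\end{lemma}

\begin{proof}
Consider the hyperplanes $\{z\colon(u_c-u_{c'})\cdot z=0\}$, for $c\ne c'$. Let $O$ be an open convex set of strictly positive vectors in which two different actions are strict somewhere. Join two such points by a segment. After perturbing its endpoints, we may assume that no point of the segment lies on two distinct hyperplanes. At some point $p$ of the segment, at least two actions are optimal. All differences of their payoff vectors are normal to the one hyperplane through $p$, so these vectors are collinear. If there were three, the middle one would never be strict, contrary to \ref{G2}. So some adjacent pair has a hyperplane that meets $O$.

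Apply this to the open positive orthant to obtain $\{a,b\}$, with hyperplane $H$. Since $|A^*|\ge3$, two different actions are strict somewhere on the same open side of $H$. Applying the argument to that part of the orthant gives an adjacent pair whose hyperplane is not $H$.
\end{proof}

\begin{lemma}\label{lem:select}
Suppose \textup{\ref{G1}} and \textup{\ref{G2}} hold, and there are adjacent pairs $\{a,b\}$ and $\{a',b'\}$ for which $\rho^{ab}$ and $\rho^{a'b'}$ are not proportional. For every admissible $q$ and every $\kappa\in(0,1)$, there is a $\kappa$-nested device all of whose equilibrium outcomes are within $\kappa$ of $q$.
\end{lemma}

\begin{proof}
Let $p$ be a strictly positive vector at which exactly $a$ and $b$ are optimal. Put
\[
e_j=v_j(b)-v_j(a),\qquad \rho_j=\mu(\Theta_j)\rho^{ab}(j)=\frac1{e_j}\sum_{\theta\in\Theta_j}\mu(\theta)[u(b,\theta)-u(a,\theta)].
\]
Define $p',e'_j,\rho'_j$ in the same way for $\{a',b'\}$. All $\rho_j$ and $\rho'_j$ are nonzero, and $\rho$ and $\rho'$ are not proportional. Exchanging the pairs if necessary, we may assume that either some $\rho_j$ is positive, or all $\rho_j$ and all $\rho'_j$ are negative. Put $\nu_j=\rho'_j/\rho_j$, and fix two agents, called $1$ and $2$, with $\nu_1<\nu_2$. A \emph{constant} is a number that depends only on the primitives of the game.

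\emph{Step 1: payments and stakes.} To give a signal the \emph{stock} $z$ is to give it base probability $z(\theta)/\mu(\theta)$ at each profile $\theta$. For $c\in\{a,b,a'\}$, there is a \emph{reserve} signal $[c]$ with stock proportional to $p_c$. There are also signals called \emph{sensors}. Those of the first kind have stock proportional to $p$, and those of the second kind have stock proportional to $p'$. Agent $j$'s option can trigger the following operations at all profiles in $\Theta_j$. The amount $s$ may have either sign.
\begin{itemize}[nosep]
\item A \emph{payment} of $s$ moves probability $s/e_j$ from $[a]$ to $[b]$.
\item A \emph{stake} of $s$ on a sensor of the first kind moves probability $s/e_j$ from $[a]$ to that sensor.
\item A stake of $s$ on a sensor of the second kind moves probability $s/e'_j$ from $[a']$ to that sensor.
\end{itemize}
The \emph{size} of a collection of operations is the sum of their largest possible absolute amounts. For each reserve and sensor, let the factor of proportionality in its stock be a large constant times the size of the operations that affect it. Then, whatever options are chosen, all probabilities are positive, $c$ is strict after $[c]$, only $a$ and $b$ can be optimal after a sensor of the first kind, and only $a'$ and $b'$ can be optimal after one of the second kind. The total probability of these signals does not depend on the options, and is at most a constant times the size of all operations.

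The \emph{reading} of a sensor is the probability that the receiver chooses $b$ after it ($b'$, for the second kind). Given her strategy, a payment of $s$ adds $s$ to the agent's payoff, and a stake of $s$ adds $s$ times the reading. The \emph{tilt} of a sensor of the first kind is $\sum_j\rho_j\E[s_j]$, where $s_j$ is agent $j$'s total stake on it and the expectation is over his mixed strategy. For the second kind, use $\rho'_j$. Since $(u_b-u_a)\cdot p=0$, the tilt equals $(u_b-u_a)\cdot z$, where $z$ is the sensor's mass, and likewise for the second kind. Hence,
\begin{equation}\label{eq:reading}
\text{the reading is $1$ if the tilt is positive, and $0$ if it is negative.}
\end{equation}
A \emph{bias} is a stake that agent $1$ must place under every option. It adds any desired number to a tilt and does not affect his incentives.

\emph{Step 2: an amplifier.} A \emph{gauge} is a set of $N$ sensors of the first kind. A stake of $s$ on the gauge means a stake of $s/N$ on each of them, and the gauge's reading is the average of their readings.

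\begin{claim}\label{claim:amplifier}
There are constants $h\in(0,1)$ and $B$ such that, for every $\iota>0$, there is a finite system of sensors, choices, and operations, of size at most $B$, with the following property. The system contains a gauge and has each agent announce a bit. Suppose further stakes $s_j$ are placed on the gauge, and $I=\sum_j\rho_j\E[s_j]$ satisfies $|I|\ge\iota$. Suppose the receiver best responds and all choices in the system, other than the bits, are optimal. Then each agent receives $h/2$ more from the system for announcing the correct bit than for announcing the other, where the correct bit is $1$ if $I>0$ and $0$ if $I<0$.
\end{claim}

\begin{proof}[Proof of the claim]
We write $O(1/N)$ for terms bounded in absolute value by a constant divided by $N$. Let $r$ be the gauge's reading. Let $T=\sum_j\rho_j\E[\text{$j$'s total stake on the gauge}]$, including the further stakes but not the biases. For $d=1,\ldots,N$, bias the gauge's $d$th sensor by $-\sigma d/N^2$, where $\sigma>0$ is a constant specified below. By \eqref{eq:reading}, this sensor reads $1$ if $T>\sigma d/N$ and $0$ if $T<\sigma d/N$.

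A \emph{dial} for agent $j$ has a weight $w>0$ and a slope $\beta\in[-2,2]$, and is attached to a sensor $S$ of the second kind, with reading $r_S$. The agent chooses a multiple $\alpha$ of $1/N$ in $[-3,3]$. He stakes $w\alpha$ on the gauge and $w\beta\alpha$ on $S$, and receives the payment $-w\alpha^2/2$. This is a quadratic scoring rule, so every optimal choice satisfies $\alpha=r+\beta r_S+O(1/N)$. Up to $O(1/N)$, the dial therefore adds
\begin{equation}\label{eq:dial}
w\rho_j(r+\beta r_S)\ \text{ to }T\qquad\text{and}\qquad w\beta\rho'_j(r+\beta r_S)\ \text{ to the tilt of }S.
\end{equation}
An agent with several dials sets them separately.

We first relay the gauge's reading to an \emph{output} sensor of the second kind, with reading $r'$. Give agents $1$ and $2$ dials of weight one attached to it, with slopes $\beta\rho_2$ and $-\beta\rho_1$. By \eqref{eq:dial}, up to $O(1/N)$, these dials add $(\rho_1+\rho_2)r$ to $T$; the terms in $r'$ cancel. To the output's tilt they add
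\[
\tau r+\beta^2(\rho'_1\rho_2^2+\rho'_2\rho_1^2)\,r',\qquad\text{where }\tau\coloneqq\beta(\rho'_1\rho_2-\rho'_2\rho_1).
\]
Since $\nu_1\ne\nu_2$, we can choose the sign of $\beta$ so that $\tau>0$. Choose $|\beta|$ small enough that both slopes lie in $[-2,2]$ and the coefficient of $r'$ is at most $\tau/8$ in absolute value. Bias the output by $-\tau/2$. An agent who announces the bit $1$ stakes $h$ on the output and receives the payment $-h/2$. Announcing $0$ triggers nothing. Choose $h\in(0,1)$ with $h\sum_j|\rho'_j|\le\tau/8$. Whatever bits are announced, the output's tilt is within $\tau/4+O(1/N)$ of $\tau(r-1/2)$. For large $N$, therefore,
\begin{equation}\label{eq:relay}
r=1\ \Longrightarrow\ r'=1,\qquad r=0\ \Longrightarrow\ r'=0.
\end{equation}

Next, we add dials that contribute $\sigma_0r+O(1/N)$ to $T$, for some constant $\sigma_0>0$. If some $\rho_j$ is positive, one dial for that agent with slope zero does this. Otherwise, all $\rho_j$ and $\rho'_j$ are negative, so $0<\nu_1<\nu_2$. Choose $\zeta\in(0,1)$ such that
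\[
w_1\coloneqq\nu_2(1-\zeta)>\nu_1(1+\zeta)\eqqcolon w_2.
\]
Give agents $j=1,2$ dials with weights $w_j/|\rho_j|$ and slopes $\beta_1=-(1+\zeta)$ and $\beta_2=-(1-\zeta)$. Attach both to a new sensor of the second kind, with reading $r''$. We have $\sum_jw_j\nu_j\beta_j(1+\beta_j)=0$, so by \eqref{eq:dial} this sensor's tilt is
\[
-\sum_{j=1}^2w_j\nu_j\beta_j(r+\beta_jr'')+O(1/N)=-\Big(\sum_{j=1}^2w_j\nu_j\beta_j^2\Big)(r''-r)+O(1/N).
\]
If $r''-r$ exceeded a large constant divided by $N$, the tilt would be negative and $r''$ would be $0$, a contradiction. The opposite case would force $r''=1$, also a contradiction. So $r''=r+O(1/N)$. The contribution of these dials to $T$ is then
\[
-\sum_{j=1}^2w_j(1+\beta_j)\,r+O(1/N)=\zeta(w_1-w_2)\,r+O(1/N),
\]
as required. In either case, multiplying the weights of the added dials by a large constant makes $\sigma\coloneqq\sigma_0+\rho_1+\rho_2$ positive. Altogether,
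\[
T=\sigma r+I+O(1/N).
\]

Take $N$ large given $\iota$. If $I\ge\iota$, then $T\ge\sigma(r+2/N)$, so every sensor with $d\le Nr+1$ reads $1$. Thus $Nr\ge\min\{N,\lfloor Nr\rfloor+1\}$, which forces $r=1$. If $I\le-\iota$, then $T\le\sigma(r-2/N)$, so every sensor with $d\ge Nr-1$ reads $0$. If $r$ were positive, fewer than $Nr$ sensors would have a positive reading, which is impossible. So $r=0$. By \eqref{eq:relay}, $r'$ equals the correct bit. Announcing $1$ yields $h(r'-1/2)$ and announcing $0$ yields zero, which gives the stated difference. The gauge's biases have size at most $\sigma/|\rho_1|$, and the sizes of the other operations do not grow with $N$.
\end{proof}

Multiplying all amounts in this system, including the further stakes, by a positive number changes neither the signs of tilts nor the optimal dial settings.

\emph{Step 3: the device.} Let $\phi$ extend $q$ as in the definition of admissibility. We use parameters $\omega,\eta,L,\lambda$, fixed below, and put $K=2^L$. Label the rounds $k=1,\ldots,K$ by the strings of $L$ binary digits.

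An option for a claim $t_i\ne0$ consists of a list $(t_i^1,\ldots,t_i^K)$ of claims that $t_i$ can make, and of choices in each of $L$ copies of the system in Claim~\ref{claim:amplifier}. The blank claim has one option, a list of blanks. With probability $1-\kappa$, the device draws a round $k$ uniformly, draws $c$ from $\phi(t^k)$, and sends the signal $(k,c)$. If some claim is blank, the remaining probability is idle. Otherwise, it is used as follows, with the claims treated as the true types. An agent \emph{lies in round $k$} if $t_i^k\ne t_i$.
\begin{itemize}[nosep]
\item Each signal $(k,c)$, with $c\in A^*$, receives the stock $(\omega/K)p_c$.
\item If agent $j$ lies in round $k$, he places a further stake of $\pm\lambda^k/\rho_j$ on the gauge of each copy $l$. The sign is positive exactly when the $l$th digit of round $k$ is $1$. All amounts in every copy, including these, are then multiplied by $\omega/L$.
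\item An agent is fined $3\eta/K$ for each round in which he lies.
\item He is fined a further $1/K$ if he lies in the round whose label is spelled by his own $L$ bits.
\end{itemize}
Fines are negative payments. The device is $\kappa$-nested, because any option with the same list is a substitute.

Our choices will satisfy $\eta\le\omega$ and $1/K\le\omega$, and will make the further stakes in each copy have size at most one before scaling. All operations together then have size at most $(B+1+4|J|)\omega$. So we can first fix $\omega\in(0,1)$ such that all stocks fit within the available probability $\kappa$.

Let $D_k=\sum_j\Pr(j\text{ lies in round }k)$. The mass of $(k,c)$ is
\[
\frac1K\Big[(1-\kappa)\big(\mu(\theta)q(c\mid\theta)\big)_\theta+\omega p_c+x\Big],\qquad\text{for some $x$ with }\|x\|_1\le D_k.
\]
By obedience, $c$ is optimal at the first term, and it is strict at $p_c$. We can therefore fix $\eta\in(0,\omega]$, independently of $K$, such that
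\begin{equation}\label{eq:obey}
D_k<\eta\quad\Longrightarrow\quad\text{the receiver chooses $c$ after $(k,c)$, for every $c\in A^*$.}
\end{equation}
Next, fix $L$ so large that $1/K<\omega h/(2L)$. Then fix $\lambda\in(0,1)$ so small that
\[
\sum_j\sum_{k\ge1}\frac{\lambda^k}{|\rho_j|}<\frac\eta K\qquad\text{and}\qquad\frac{|J|\lambda}{1-\lambda}\le\frac\eta2.
\]
Finally, use Claim~\ref{claim:amplifier} with $\iota=\lambda^K\eta/2$.

\emph{Step 4: equilibria.} Fix an equilibrium of the device. By the choice of $\lambda$, correcting a lie in one round changes an agent's payoff from his further stakes by less than $\eta/K$.

We first show that $D_k<\eta$ implies $D_k=0$. By \eqref{eq:obey}, the receiver follows the recommendations in round $k$. Consider an agent who lies in that round, and let him correct only this lie. If the other senders were truthful in round $k$, admissibility would ensure that he loses nothing from the round itself. They lie with probability less than $\eta$, so he loses at most $2\eta/K$. He loses less than $\eta/K$ on his stakes and saves at least $3\eta/K$ in fines. The correction is strictly profitable, so nobody lies in round $k$.

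Now suppose that some $D_k$ is positive, and let $k^*$ be the first such round. Then $D_{k^*}\ge\eta$. Before scaling, the further stakes in copy $l$ give
\[
I_l=\sum_{k\ge k^*}\pm\lambda^kD_k,
\]
where each sign is determined by the $l$th digit of round $k$. Since $D_k\le|J|$, the terms after the first sum to at most $\lambda^{k^*}\eta/2$ in absolute value. So $|I_l|\ge\iota$, and the correct bit in copy $l$ is the $l$th digit of round $k^*$. Dial settings affect nothing outside their own copy, so they are optimal within it. By Claim~\ref{claim:amplifier}, correcting a wrong bit gains $\omega h/(2L)$, and it raises the fines by at most $1/K$. Hence, every agent spells the label of $k^*$ with probability one.

Take an agent who lies in round $k^*$ with positive probability. By correcting this lie, he loses at most $1/K$ from the round itself, however the receiver responds to its signals. He loses less than $\eta/K$ on his stakes and saves $1/K+3\eta/K$ in fines. This contradicts equilibrium.

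Thus, nobody lies in any round. By \eqref{eq:obey}, the action is drawn from $q(\theta)$ on an event of probability $1-\kappa$, at every $\theta$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:several}]
Every mediation outcome is admissible. Indeed, let $\phi(t)$ be the distribution of the action when each sender $i$ follows the equilibrium strategy of type $t_i$, or submits a fixed silent input if $t_i=0$. Sequential rationality puts $\phi(t)$ in $\Delta(A^*)$, and an agent can follow the strategy attached to any claim he can make. The admissible outcomes form a polytope. An outcome that can be guaranteed is a limit of mediation outcomes, so it is admissible.

Conversely, let $q$ be admissible and let $\varepsilon>0$. Take $\kappa<\min\{\varepsilon,1\}$ as in the second part of Lemma~\ref{lem:identify}. Since $|A^*|\ge3$, Lemma~\ref{lem:adjacent} supplies two different adjacent pairs, and by \ref{G4} they satisfy the hypothesis of Lemma~\ref{lem:select}. Apply Lemma~\ref{lem:identify} to the resulting device. Every equilibrium outcome of the mediator so obtained is within $2\varepsilon$ of $q$.

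The statements about convincing messages follow from Lemma~\ref{lem:convincing}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:independent}}

Here $n=1$ and $v$ is type-independent. We need two more lemmas. The first covers the case of a single boundary.

\begin{lemma}\label{lem:two}
If the game is regular and $|A^*|=2$, the conclusion of Lemma~\ref{lem:select} holds.
\end{lemma}

\begin{proof}
Let $A^*=\{a,b\}$ with $v(b)>v(a)$, and write $q(\theta)$ for the probability of $b$. By admissibility, $q(\theta)\ge q(t)$ whenever $\theta$ can make the claim $t\in\Theta$. Call $\theta$ \emph{good} if $u(b,\theta)>u(a,\theta)$, and \emph{bad} otherwise.

The options for a claim $\theta$ are $0$ and the numbers $q(t)$ for the types $t$ that $\theta$ can claim. The blank claim has only the option $0$. With probability $1-\kappa$, the device turns option $x$ into the signal $y_b$ with probability $x$ and into $y_a$ otherwise. With the remaining probability, it gives $y_b$ and $y_a$ the stocks $\omega p_b$ and $\omega p_a$, and makes a payment of $\omega x$ to good types, as in Step 1 of the proof of Lemma~\ref{lem:select}. This is feasible for small $\omega>0$, and the device is $\kappa$-nested.

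In an equilibrium, let $\Delta$ be the probability of $b$ after $y_b$ minus that after $y_a$. If $\Delta<0$, bad types choose $0$. Then $y_b$ comes only from good types and its stock, so it induces $b$, contradicting $\Delta<0$. Hence, $\Delta\ge0$, and each good type chooses his largest option, $q(\theta)$. Each bad type chooses at most $q(\theta)$. Relative to the profile in which all types choose $q(\theta)$, this can only raise $(u_b-u_a)\cdot z_{y_b}$ and lower $(u_b-u_a)\cdot z_{y_a}$. By obedience and the stocks, the first number is positive and the second is negative. So $\Delta=1$, and every type chooses $q(\theta)$.
\end{proof}

Types in the same evidence class could convey extra information by breaking ties differently. The next lemma prevents this.

\begin{lemma}\label{lem:sync}
Suppose the merged game is regular and at least two actions are strict at coarse beliefs. Suppose a $(\kappa/2)$-nested device for the merged game has all its equilibrium outcomes within $\varepsilon$ of $q$. Then some $\kappa$-nested device for the original game, depending on claims only through their evidence sets, has all its equilibrium outcomes within $2\varepsilon$ of $q$.
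\end{lemma}

\begin{proof}
Call the given device $\Gamma$. Let the new options for a claim be the lotteries $x$ over its class's options in $\Gamma$ whose probabilities are multiples of $1/N$, and likewise for the blank claim. Put $\delta=N^{-1/2}$. With probability $1-C\delta$, run $\Gamma$ with an option drawn from $x$. Use the remaining probability, after nonblank claims, to make the payment $-\delta\|x\|_2^2$. The two reserves have stocks proportional to full-support coarse beliefs at which two different actions are strict. This is feasible for a large constant $C$, and depends on claims only through their evidence sets. The image of a permitted lottery under the substitution map of $\Gamma$ is again permitted. So the new device is $\kappa$-nested for large $N$.

Given the receiver's strategy, all types in a class maximize the same function $F(x)$, which is an affine function minus $\delta\|x\|_2^2$. Let $x^*$ maximize $F$ over all lotteries. Then $F(x^*)-F(x)\ge\delta\|x-x^*\|_2^2$ for every $x$. Some permitted lottery attains $F(x^*)$ up to $O(1/N)$, uniformly in the receiver's strategy. Hence, every optimal permitted lottery satisfies $\|x-x^*\|_2^2=O(N^{-1/2})$.

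Take any sequence of equilibria with $N\to\infty$. Along a subsequence, the induced distributions over the options of $\Gamma$ converge, as do the receiver's responses to the signals of $\Gamma$. In the limit, types in the same class use the same distribution, and all players best respond in $\Gamma$. The limit is thus an equilibrium of $\Gamma$ in the merged game, and its outcome is within $\varepsilon$ of $q$. The conclusion follows for all large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:independent}]
Part (i) follows from Lemma~\ref{lem:convincing}(b), which applies in particular to direct disclosure. If instead $m$ is convincing, always choosing $a_0$ is not an equilibrium outcome of direct disclosure, because a type in $E_m$ would gain by submitting $m$. This proves the last sentence of the theorem. We turn to part (ii).

Statement (b) implies (c), because $\theta$ can imitate $\theta'$ when $M(\theta')\subseteq M(\theta)$. For the converse, we use the construction of \citet{whitmeyerzhang2026}. After $m_\theta$, recommend an action drawn from $q(\theta)$. After any other message, recommend the sender's worst action among those that $q$ uses. Submitting $m_\theta$ is optimal for $\theta$, every recommendation occurs, and the receiver follows them by obedience.

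Every mediator has an equilibrium with a measurable outcome. To obtain one, take an equilibrium of the merged game under that mediator, and let each type use the strategy and the trembles of his class. So an outcome that can be guaranteed is a limit of measurable mediation outcomes. The conditions in (c) are closed, so (a) implies (c).

Finally, suppose (c) holds, let $m$ be convincing, and fix $\varepsilon>0$. By Lemma~\ref{lem:convincing}(a), communication can be forced. Take $\kappa<\min\{\varepsilon,1\}$ as in the first part of Lemma~\ref{lem:identify}. Let $\bar A$ be the set of actions that are optimal at coarse beliefs, which is the set $A^*$ of the merged game. The outcome $q$ is admissible in the merged game, with the sender's worst action in $\bar A$ as the lottery $\ell$. The belief $\mu(\cdot\mid E_m)$ is coarse and $a_0$ is not optimal at it, so $|\bar A|\ge2$.

If $|\bar A|=2$, apply Lemma~\ref{lem:two} to the merged game. If $|\bar A|\ge3$, apply Lemmas~\ref{lem:adjacent} and~\ref{lem:select} to it. The latter lemma's hypothesis holds because, with type-independent preferences, each $\rho^{ab}$ is a nonzero multiple of $u_b-u_a$. In either case, we obtain a $(\kappa/2)$-nested device whose equilibrium outcomes are all within $\varepsilon$ of $q$. Lemma~\ref{lem:sync} and the first part of Lemma~\ref{lem:identify} then give a mediator whose equilibrium outcomes are all within $3\varepsilon$ of $q$. This proves (a).
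\end{proof}

\subsection{Proof of Corollaries \ref{cor:complete} and \ref{cor:one}}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
Under complete provability, $M(\theta')\subseteq M(\theta)$ only if $\theta'=\theta$. So the game is its own merged game, and statement (c) of Theorem~\ref{thm:independent} reduces to obedience. If $v(a_\theta)>v(a_0)$, the message held only by $\theta$ is convincing. Every obedient outcome can then be guaranteed, and $V^{\mathrm G}=V^{\mathrm{BP}}$. Conversely, if $m$ is convincing, then $v(a_\theta)>v(a_0)$ for each $\theta\in E_m$. So if there is no such type, part (i) gives $V^{\mathrm G}\le v(a_0)$. A mediator with a single signal attains this bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
The evidence is normal, the message held by $\theta^*$ is convincing, and the coarse beliefs are those on the stated segment. A mediation outcome of the game without evidence is admissible in that game. It remains admissible with evidence, because each type can then make no more claims than before. Theorem~\ref{thm:general} applies.
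\end{proof}

\subsection{Proof of Proposition \ref{prop:common}}

\begin{proof}
Let $\Theta=A=\{1,2,3,4\}$ and $\mu=(0.3,0.4,0.2,0.1)$. Types $3$ and $4$ each hold one message that nobody else holds. Types $1$ and $2$ hold only $m_0$. Choose $v=u$ within $10^{-3}$ of the function that equals one if $a=\theta$ and zero otherwise, in such a way that \ref{G1} and \ref{G3} hold. Each action $a$ is strict when the type is known to be $a$, so \ref{G2} holds. Actions $2$, $3$, and $4$ are strict at coarse beliefs. We have $a_0=2$, and the message of type $3$ is convincing.

Let $q$ give types $1$, $3$, and $4$ their own actions, and give type $2$ an even lottery over actions $1$ and $2$. Each type strictly prefers his own lottery to the others, and each recommendation is strictly obedient. So $q$ is a mediation outcome: let the mediator recommend from $q(3)$ and $q(4)$ after the two certificates, and from $q(1)$ or $q(2)$, according to the report, after $m_0$. The common payoff from $q$ is at most $0.801$.

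Suppose a mediator has an equilibrium with outcome within $\varepsilon$ of $q$. Let types $1$ and $2$ exchange strategies, and let the receiver exchange actions $1$ and $2$. Now type $2$ receives action $2$ almost always, and type $1$ receives action $1$ about half the time. The common payoff is at least $0.4+0.15+0.3-10^{-3}-\varepsilon=0.849-\varepsilon$.

In a finite common-interest game, the highest feasible payoff is attained by a sequential equilibrium. To see this, maximize the payoff subject to every available choice having probability at least $\delta$, and let $\delta\to0$. Any limit point is a trembling-hand perfect equilibrium of the agent form, and so is sequential. The mediator therefore has an equilibrium with payoff at least $0.849-\varepsilon$. For small $\varepsilon$, its outcome is not within $\varepsilon$ of $q$. Hence, $q$ cannot be guaranteed.
\end{proof}

\end{document}
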